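\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newcommand{\To}{\longrightarrow}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\prim}{\mathrm{pr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\h}{\operatorname{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Traces on the cohomology of hypersurfaces]{Traces on the cohomology of smooth projective hypersurfaces by a contour integral}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14J70, 14J50}

\begin{abstract} We give a short proof of Ch\^enevert's formula for the traces of a projective automorphism on the Hodge pieces of a smooth hypersurface. It uses the monomial bases for the cohomology of line bundles on projective space, three standard exact sequences, and the residue theorem in one variable. The criterion for the existence of smooth symmetric hypersurfaces is also proved directly. \end{abstract}

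\maketitle

Let $X \subset \PP^{n+1}$ be a smooth hypersurface of degree $d$, and let $\sigma$ be a projective transformation of finite order preserving it. The traces of $\sigma$ on the Hodge pieces of $X$ are encoded in the polynomial
$$ \chi_y(X,\sigma) := \sum_{p,q=0}^n (-1)^q \tr\big(\sigma^*, \h^q(X,\Omega^p_X)\big) \, y^p. $$
The main theorem of Ch\^enevert's paper \cite[Th.~2.2]{Chenevert} expresses it as an explicit sum over the eigenvalues of a lift of $\sigma$. His proof determines the components of the fixed locus and their normal bundles. It then combines the Lefschetz--Riemann--Roch formula \cite{Donovan}, the ordinary Riemann--Roch formula, and Hirzebruch's generating series for complete intersections \cite[Th.~22.1.1]{Hirzebruch}.

The other standard route to these traces identifies the primitive Hodge pieces with graded pieces of the Jacobian ring, by the theorem of Griffiths \cite{Griffiths}. The character of that ring is read off from a Koszul resolution (cf.\ Orlik and Solomon \cite{OS}). This last step is quick, but Griffiths' theorem rests on Bott vanishing and on the comparison of the Hodge and pole order filtrations. One also needs the Lefschetz hyperplane theorem, and a further computation to reach Ch\^enevert's sum.

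The proof given here uses none of these results and never looks at a fixed point. In the first section we note that the two monomial bases in the cohomology of projective space correspond to the two Laurent expansions of one rational function (Lemma \ref{lemma_P}). In the second, three exact sequences turn this into
$$ (1+y) \, \chi_y(X,\sigma) = \oint \frac{z^d-1}{z^d+y} \, \prod_i \frac{z+\beta_i y}{z-\beta_i} \, \frac{\der z}{z}, $$
where the contour surrounds the eigenvalues $\beta_i$. The residues inside the contour are, term by term, the summands of Ch\^enevert's formula (Theorem \ref{th_main}). The residues outside give the traces on primitive cohomology (Corollary \ref{cor_prim}).

The individual ingredients are classical. For $\sigma = 1$, computing Hodge numbers from these exact sequences is a well-known method; see Deligne \cite{Deligne}, Arapura \cite[Ch.~17]{Arapura} and, for toric varieties, Hamm \cite{Hamm}. Equivariant exact sequences are used by Stapledon \cite{Stapledon} in his algorithm for non-degenerate hypersurfaces in tori. The case $\sigma = 1$ of the integral, and the change of variable that we apply to it, go back to Hirzebruch \cite[\S 22.1]{Hirzebruch}, who starts from Riemann--Roch. So do Ma and Zhou \cite{MZ}, who also pass to the complementary residues in the setting of elliptic genera. The point of this note is that the elementary method, carried out with the eigenvalues in place, produces the fixed point sum by itself.

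We end with the application made in \cite{Chenevert} to symmetric hypersurfaces (Theorem \ref{th_existence}), which turns out to need no cohomology. The example used there for the existence half is not always smooth. The third section supplies a replacement taken from the work of Dunkl \cite{Dunkl} and of Chmutova and Etingof \cite{CE}.

All varieties are complex, and $\PP(V)$ is the space of lines in $V$. We write $[x^m]\{\Phi\}$ for the coefficient of $x^m$ in a series $\Phi$.

\section{Lefschetz characteristics on projective space}

Let $V$ be a vector space of dimension $n+2 \geq 2$ and put $\PP = \PP(V)$. Let $\widetilde{\sigma} \in \GL(V)$ have finite order, and let $\sigma$ be the induced automorphism of $\PP$. Choose coordinates $u_1, \ldots, u_{n+2}$ on $V$ such that $u_i \circ \widetilde{\sigma} = \beta_i u_i$. The eigenvalues $\beta_i$ lie on the unit circle.

\subsection*{Equivariant bundles}

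An \emph{equivariant sheaf} on a $\sigma$-stable closed subvariety $Y \subset \PP$ is a coherent sheaf $\EE$ with an isomorphism $\phi: \sigma^* \EE \to \EE$. Pullback followed by $\phi$ is an endomorphism of its cohomology, still denoted $\sigma^*$, and we put
$$ \chi(\EE) := \sum_q (-1)^q \tr\big(\sigma^*, \h^q(Y,\EE)\big). $$
By the long exact sequence, $\chi$ is additive on equivariant short exact sequences. On differential forms the action will always be pullback. On $\OO_Y(k)$, whose local sections are homogeneous functions of degree $k$ on the cone over $Y$, it will be $g \mapsto g \circ \widetilde{\sigma}$.

Let $R(Y)$ be the complex vector space generated by symbols $[\EE] = [\EE,\phi]$ for the equivariant vector bundles on $Y$, subject to additivity on short exact sequences and to $[\EE, c\phi] = c\,[\EE,\phi]$ for $c \in \CC^\times$. It is a commutative algebra under tensor product, and $\chi$ is a linear form on it. Put $\Lambda_y(\EE) := \sum_p [\wedge^p \EE] \, y^p$. An equivariant exact sequence of bundles $0 \to \EE' \to \EE \to \EE'' \to 0$ gives
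\begin{equation} \label{mult} \Lambda_y(\EE) = \Lambda_y(\EE') \, \Lambda_y(\EE''), \end{equation}
because $\wedge^p \EE$ has a canonical, hence equivariant, filtration with quotients $\wedge^j \EE' \otimes \wedge^{p-j} \EE''$ \cite[Ex.~II.5.16]{Hartshorne}.

\subsection*{Line bundles}

From now on, $\oint$ denotes $(2\pi\sqrt{-1})^{-1}$ times the integral over the boundary of the annulus $1/2 \leq |z| \leq 2$. The outer circle is run counterclockwise and the inner one clockwise.

\begin{lemma} \label{lemma_P}
Let $D(z) = \prod_i (1 - \beta_i/z)$. For every $k \in \ZZ$,
$$ \chi(\OO_\PP(k)) = \oint \frac{z^k}{D(z)} \, \frac{\der z}{z}. $$
\end{lemma}

\begin{proof}
Recall the \v{C}ech cohomology of $\OO_\PP(k)$ for the cover by the $\sigma$-stable open sets $u_i \neq 0$ \cite[Th.~III.5.1 and its proof]{Hartshorne}. Among the Laurent monomials $u^a$ of degree $|a| := \sum a_i = k$, those with all $a_i \geq 0$ form a basis of $\h^0$, and those with all $a_i < 0$ form a basis of $\h^{n+1}$. The other groups vanish. Now $\sigma^* u^a = \beta^a u^a$, while the geometric series gives
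$$ \frac{1}{D(z)} = \begin{cases} \displaystyle \sum_{\text{all } a_i \geq 0} \beta^a z^{-|a|} & \text{for } |z| = 2, \\[3ex] \displaystyle (-1)^{n+2} \sum_{\text{all } a_i < 0} \beta^a z^{-|a|} & \text{for } |z| = 1/2. \end{cases} $$
So the outer circle contributes the trace on $\h^0$, and the inner circle contributes $(-1)^{n+1}$ times the trace on $\h^{n+1}$.
\end{proof}

\section{Smooth invariant hypersurfaces}

\subsection*{Main formula}

Let $X \subset \PP$ be a smooth hypersurface, defined by a form $f$ of degree $d$ and preserved by an element $\sigma \in \PGL(V)$ of finite order. After rescaling, a lift $\widetilde{\sigma}$ of $\sigma$ satisfies $f \circ \widetilde{\sigma} = f$. Some power of this lift is a scalar fixing $f$, hence a root of unity. So $\widetilde{\sigma}$ has finite order and the first section applies. As in \cite{Chenevert}, put
$$ \Psi_{\gamma,e}(x,y) := \frac{\gamma (1+xy)^e + y(1-x)^e}{\gamma (1+xy)^e - (1-x)^e}. $$

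\begin{theorem}[Ch\^enevert] \label{th_main}
Let $\widetilde{\sigma}$ be a lift of $\sigma$ fixing $f$, and let $m_\alpha$ be the multiplicity of $\alpha$ among its eigenvalues. Then
$$ \chi_y(X,\sigma) = \sum_{\alpha \in \CC^\times} [x^{m_\alpha-1}] \bigg\{ \frac{1}{(1+xy)(1-x)} \cdot \frac{1}{\Psi_{\alpha^d,d}(x,y)} \cdot \prod_{\beta \neq \alpha} \Psi_{\alpha/\beta,1}(x,y)^{m_\beta} \bigg\}. $$
\end{theorem}

The expression in braces is a power series in $x$ with coefficients in $\CC(y)$, so the terms with $m_\alpha = 0$ vanish.

\begin{proof}
We use the restriction, Euler and conormal sequences
\begin{gather*}
0 \To \OO_\PP(k-d) \stackrel{f}{\To} \OO_\PP(k) \To \OO_X(k) \To 0, \\
0 \To \Omega^1_\PP|_X \To \bigoplus_i \OO_X(-1) \, \der u_i \xrightarrow{\ \der u_i \mapsto u_i\ } \OO_X \To 0, \\
0 \To \OO_X(-d) \stackrel{\der f}{\To} \Omega^1_\PP|_X \To \Omega^1_X \To 0
\end{gather*}
(see \cite[Th.~II.8.13, II.8.17]{Hartshorne}). The last one is an exact sequence of bundles because $X$ is smooth. All three are equivariant, since $\widetilde{\sigma}$ fixes $f$ and multiplies both $u_i$ and $\der u_i$ by $\beta_i$.

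Put $h = [\OO_X(1)] \in R(X)$. By the first sequence and Lemma \ref{lemma_P}, the formula
\begin{equation} \label{laurent} \chi(g(h)) = \oint g(z) \, \frac{1-z^{-d}}{D(z)} \, \frac{\der z}{z} \end{equation}
holds for $g(z) = z^k$, and hence for every Laurent polynomial $g$. By the other two sequences and (\ref{mult}), we have in $R(X)[[y]]$
$$ \sum_p [\Omega^p_X] \, y^p = \frac{\prod_i (1 + y \beta_i h^{-1})}{(1+y)(1 + y h^{-d})}. $$
Apply (\ref{laurent}) to each coefficient, and sum for a fixed complex number $y$ with $|y| < 2^{-d}$. The geometric series involved converge uniformly on the contour, so
\begin{equation} \label{integral} (1+y) \, \chi_y(X,\sigma) = \oint \omega, \qquad \omega := \frac{z^d-1}{z^d+y} \, \prod_\beta \bigg( \frac{z+\beta y}{z-\beta} \bigg)^{m_\beta} \, \frac{\der z}{z}. \end{equation}

The only possible poles of $\omega$ in the annulus are the eigenvalues. Near an eigenvalue $\alpha$, use the local coordinate $x$ defined by $z = \alpha (1+xy)/(1-x)$. Then
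$$ \frac{\der z}{z} = \frac{(1+y) \, \der x}{(1+xy)(1-x)}, \qquad \frac{z^d-1}{z^d+y} = \frac{1}{\Psi_{\alpha^d,d}}, \qquad \frac{z+\beta y}{z-\beta} = \Psi_{\alpha/\beta,1}. $$
Since $\Psi_{1,1} = 1/x$, the factor of $\omega$ indexed by $\beta = \alpha$ is $x^{-m_\alpha}$. Thus $\Res_{z=\alpha} \omega$ is $1+y$ times the term indexed by $\alpha$ in the statement. The residue theorem proves the formula for $|y| < 2^{-d}$, which suffices because both sides are rational in $y$.
\end{proof}

\subsection*{Traces on primitive cohomology}

To isolate the primitive part we now appeal, as in \cite{Chenevert}, to the Hodge decomposition and the Lefschetz hyperplane theorem. By these, $\h^\bullet(X,\CC)$ is the direct sum of $\h^n_\prim(X,\CC)$ and of the lines spanned by the powers $1, \eta, \ldots, \eta^n$ of the hyperplane class, which $\sigma$ fixes. If $\tau_p$ is the trace of $\sigma^*$ on $\h^{p,n-p}_\prim(X,\CC)$, then
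\begin{equation} \label{split} \chi_y(X,\sigma) = \sum_{p=0}^n (-y)^p + (-1)^n \sum_{p=0}^n \tau_p \, (-y)^p. \end{equation}
The first formula below is the one usually obtained from the Jacobian ring. The second is \cite[Cor.~2.5]{Chenevert}.

\begin{corollary} \label{cor_prim}
In the situation of Theorem \ref{th_main},
$$ \tau_p = [t^{(p+1)d}] \bigg\{ \prod_i \frac{t - \beta_i t^d}{\beta_i - t} \bigg\}, \qquad \tr\big(\sigma^*, \h^n_\prim(X,\CC)\big) = \frac{(-1)^n}{d} \sum_{\alpha^d=1} (1-d)^{m_\alpha}. $$
\end{corollary}

\begin{proof}
Call $P(t)$ the product in braces, and take $y = -t^d$ with $0 < |t| < 1/2$. Outside the annulus, $\omega$ can have poles only at $0$, at $\infty$, and at the points $\alpha t$ with $\alpha^d = 1$. They are at most simple, with respective residues
$$ (-y)^{n+1}, \qquad -1, \qquad (-1)^n \, \frac{1+y}{d \cdot y} \, P(\alpha t). $$
The integral (\ref{integral}) is minus the sum of these residues. Comparing with (\ref{split}), we get the identity of rational functions
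$$ \sum_{p=0}^n \tau_p \, t^{(p+1)d} = \frac{1}{d} \sum_{\alpha^d=1} P(\alpha t). $$
Expanding at $t = 0$ gives the first formula. For the second, set $t = 1$. At a point $\alpha$ with $\alpha^d = 1$, the $i$th factor of $P$ is regular, with value $-1$ if $\beta_i \neq \alpha$ and $d-1$ if $\beta_i = \alpha$. Hence $P(\alpha) = (-1)^n (1-d)^{m_\alpha}$.
\end{proof}

\subsection*{Symmetric hypersurfaces}

Put $r = n+3$, and let $S_r$ act by permutation of coordinates on $V = \{ u \in \CC^r \mid u_1 + \cdots + u_r = 0 \}$. The following is \cite[Th.~2.6]{Chenevert}.

\begin{theorem} \label{th_existence}
Let $n \geq 1$ and $d \geq 2$. The group $S_r$ preserves some smooth hypersurface of degree $d$ in $\PP(V)$ exactly when $\gcd(r,d-1) = 1$.
\end{theorem}

In \cite{Chenevert}, necessity is deduced from the trace formula and the character theory of $S_r$. We exhibit a singular point instead, by an eigenvector argument of the kind familiar from Springer's theory of regular elements \cite{Springer}.

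\begin{proof}
Let $f$ define a smooth $S_r$-stable hypersurface of degree $d$. It is irreducible because $n \geq 1$. A transposition sends $f$ to $\pm f$, and the minus sign would force $f$ to vanish on a hyperplane. Since $d \geq 2$, it follows that $f$ is invariant.

Suppose that $\gcd(r,d-1) > 1$, and choose $\zeta \neq 1$ with $\zeta^r = \zeta^{d-1} = 1$. Then $v = (\zeta, \zeta^2, \ldots, \zeta^r)$ lies in $V$, and $cv = \zeta v$ for the cyclic shift $c$. Invariance and homogeneity give
$$ \der f_v = \der f_{cv} \circ c = \zeta^{d-1} \, \der f_v \circ c = \der f_v \circ c. $$
As $1$ is not an eigenvalue of $c$ on $V$, we get $\der f_v = 0$. Euler's identity then gives $f(v) = 0$, so $v$ defines a singular point, a contradiction.

The converse is Proposition \ref{prop_form} below, with $m = d-1$.
\end{proof}

For sufficiency, \cite{Chenevert} uses the restriction of $\sum u_i^d$ to $V$. This can be singular even when $\gcd(r,d-1) = 1$. For $r = 5$ and $d = 7$ it is singular at $(1,-1,1,\rho,\rho^2)$, where $\rho$ is a primitive cube root of unity, because all the $u_i^6$ are equal there.

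\section{A nonsingular symmetric form}

Let $r \geq 2$ and $m \geq 1$ be integers, and put $\kappa = m/r$. Consider the binomial expansion at $z = \infty$
$$ g(z) := z^m \prod_{i=1}^r (1 - u_i/z)^{\kappa}, $$
and set $F(u) := [z^{-1}]\{g\}$. This is a symmetric form of degree $m+1$. Up to a constant, its partial derivatives are the singular polynomials of Dunkl \cite{Dunkl}. Their common zeros were determined by Chmutova and Etingof \cite[\S 3]{CE}, to whom the next statement is due; we include a proof for completeness.

\begin{proposition} \label{prop_form}
If $\gcd(r,m) = 1$, the restriction of $F$ to the hyperplane $\sum u_i = 0$ has no critical point other than the origin.
\end{proposition}

\begin{proof}
The series $g$ is killed by the operator
$$ L := \frac{\der}{\der z} - \kappa \sum_i \frac{1}{z-u_i}. $$
Let $q(z)$ be the polynomial part of $g$, which is monic of degree $m$. Expanding $1/(z-u_i)$ at infinity, we find
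$$ \frac{\partial F}{\partial u_i} = -\kappa \, [z^{-1}] \bigg\{ \frac{g}{z-u_i} \bigg\} = -\kappa \, q(u_i), \qquad \sum_i \frac{\partial F}{\partial u_i} = -[z^{-1}]\{g'\} = 0. $$
At a critical point $u$ of the restriction, the partial derivatives are all equal, hence all zero. So $q(u_i) = 0$ for every $i$, and $Lq$ is a polynomial. But $Lq = L(q-g)$ involves only negative powers of $z$. Therefore $Lq = 0$, that is,
$$ \frac{q'}{q} = \kappa \sum_i \frac{1}{z-u_i}. $$
If $\mu \geq 1$ of the coordinates equal $u_1$, the residue at $u_1$ shows that $\kappa\mu$ is an integer. By coprimality $r$ divides $\mu$. All coordinates are thus equal, and since their sum is zero, $u = 0$.
\end{proof}

\end{document}
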